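\documentclass{amsart}
\usepackage{amssymb, amsmath, amscd}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\TOP}{\textup{TOP}}
\newcommand{\emb}{\textup{emb}}
\newcommand{\config}{\mathsf{con}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\boxfin}{\mathsf{Boxfin}}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\rmap}{\RR\textup{map}}
\newcommand{\uli}{\underline}
\newcommand{\pre}{\textup{pre}}
\newcommand{\smin}{\smallsetminus}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Grids and the configuration category of a product}
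\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boavida de Brito and Weiss expressed the configuration category of a product manifold $M\times N$ as a box product of the configuration categories of $M$ and $N$. We give a short proof by comparing both sides with one discrete category, whose objects are grids of boxes in $M\times N$.
\end{abstract}
\maketitle

Let $L$ be a topological manifold (without boundary) and let $\uli k=\{1,\dots,k\}$, where $k\ge0$. We think of a point of $L^k$ as a list of $k$ particles. It is a \emph{configuration} if it belongs to the subspace $\emb(\uli k,L)$ where no two particles coincide. A path in $L^k$ is \emph{sticky} if particles which meet stay together from then on. The configuration category of $L$, in the particle model \cite{Andrade}, \cite{BW1}, has the configurations as its objects. A morphism from $x\in\emb(\uli k,L)$ to $y\in\emb(\uli\ell,L)$ consists of a map $f\co\uli k\to\uli\ell$ and a sticky Moore path from $x$ to $yf$. The nerve $\config(L)$ of this topological category is a Segal space over $N\fin$, where $\fin$ is the category of the sets $\uli k$ and all maps between them.

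In \cite{BW2}, Boavida de Brito and Weiss introduced a product $\boxtimes$ for such Segal spaces and proved the two theorems below. The purpose of this paper is to give a simpler proof of them.

\begin{mainthm}\label{thm:main}
Let $M$ and $N$ be topological manifolds. Pairing up coordinates induces a degreewise weak equivalence over $N\fin$, natural in $M$ and $N$,
\[ \config(M)\boxtimes\config(N)\lra\config(M\times N). \]
\end{mainthm}

The second theorem takes into account the homeomorphism groups $\TOP(M)$ and $\TOP(N)$. Homotopy orbits are formed in each simplicial degree.

\begin{mainthm}\label{thm:mainorb}
Put $G=\TOP(M)\times\TOP(N)$. The same construction induces a natural degreewise weak equivalence over $BG\times N\fin$,
\[ \config(M)_{h\TOP(M)}\boxtimes\config(N)_{h\TOP(N)}\lra\config(M\times N)_{hG}. \]
\end{mainthm}

The original proof stratifies $\emb(\uli k,M\times N)$ according to which coordinates agree. It settles degree $0$ with a theorem on exit path categories of homotopically stratified spaces. It reaches the higher degrees by means of an explicit formula for conservatization, an analysis of comma categories, and the theory of ``property beta'' from \cite[\S8]{BW1}.

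We use none of these three ingredients, nor any theory of stratified spaces. Instead we show that $\config(L)$ can be recovered from \emph{any} sufficiently fine supply of tuples of disjoint disks in $L$, and we apply this three times: to all tuples in $M$, to all tuples in $N$, and to the \emph{grids} in $M\times N$. A grid is a tuple of disjoint products of disks whose projections to either factor are pairwise equal or disjoint. The category of grids is exactly what the pullback in the definition of $\boxtimes$ produces from the disks in $M$ and in $N$, and the theorems follow. Apart from generalities on homotopy colimits, the one substantial result that we quote is the Seifert--van Kampen theorem for open covers.

Recovering an $\infty$-category from a poset of disks is an established method, due to Lurie \cite[\S5.4.5, \S5.5.2]{Lurie} and Ayala--Francis \cite[Proposition 2.19]{AF}. Its formal part, proposition~\ref{prop-formal} below, is a variant of a theorem of Mazel-Gee \cite[Theorem 3.8]{MG}. Section~\ref{sec-relations} says more about what we have borrowed.

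\section{Boxes and grids}\label{sec-grids}

We write the $r$-simplices of a nerve $N\sB$ as strings $\sigma=(c_0\to\dots\to c_r)$. If $X$ is a simplicial space over $N\sB$, then $X_\sigma\subset X_r$ denotes the part over $\sigma$.

\begin{defn}\cite[\S1]{BW2}
A surjection in $\fin$ is \emph{selfic} if it numbers its fibers in the order of their least elements. The category $\boxfin$ has as objects the diagrams
\[ \uli m\xleftarrow{\ a\ }\uli k\xrightarrow{\ b\ }\uli n \]
with $a$ and $b$ selfic and $(a,b)\co\uli k\to\uli m\times\uli n$ injective. Its morphisms are all maps of such diagrams. The functors $p_0,p_1,p_2\co\boxfin\to\fin$ pick out $\uli k$, $\uli m$, $\uli n$. For simplicial spaces $X$ and $Y$ over $N\fin$, define $X\boxtimes^\pre Y$ over $N\boxfin$ by
\[ (X\boxtimes^\pre Y)_\tau=X_{p_1\tau}\times Y_{p_2\tau}. \]
We also view it as a simplicial space over $N\fin$, using $p_0$.
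\end{defn}

\begin{expl}\label{expl-mu}
A simplex of $\config(M)\boxtimes^\pre\config(N)$ involves a string of Moore paths in $M$ and another in $N$. Let $W$ be the simplicial subspace where corresponding paths have equal durations. In each degree $W$ is a deformation retract: prolong the shorter path of each pair by a constant path. The comparison map of \cite{BW2} is
\[ \mu\co W\lra Z:=\config(M\times N). \]
It takes an object $(x,y,a,b)$ to the configuration $(x_{a(i)},y_{b(i)})_{i\in\uli k}$, and it acts on paths by the same formula. It is a map over $N\fin$, natural for embeddings of $M$ and $N$.
\end{expl}

\begin{defn}
A \emph{patch} in a $d$-manifold $L$ is an open subset homeomorphic to $\RR^d$. A \emph{multipatch} is a tuple $U=(U_1,\dots,U_k)$ of disjoint patches, $k\ge0$. We write $\bigcup U\subset L$ for their union and $\prod U\subset\emb(\uli k,L)$ for their product.

Multipatches are the objects of a discrete category $\sD(L)$ over $\fin$. A morphism from $U$ to $V=(V_1,\dots,V_\ell)$ is a map $f\co\uli k\to\uli\ell$ such that $U_i\subset V_{f(i)}$ for all $i$. There is at most one such $f$. A full subcategory $\sP\subset\sD(L)$ is a \emph{basis} if the sets $\prod U$ with $U\in\sP$ form a basis for the topology of $\coprod_{k\ge0}\emb(\uli k,L)$.
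\end{defn}

Clearly $\sD(L)$ is a basis. Define the category of \emph{grids} to be the pullback
\[ \sG=\big(\sD(M)\times\sD(N)\big)\times_{\fin\times\fin}\boxfin. \]

\begin{lem}\label{lem-grids}
The rule $(U,V,a,b)\mapsto(U_{a(i)}\times V_{b(i)})_{i\in\uli k}$ identifies $\sG$, as a category over $\fin$ via $p_0$, with a basis in $\sD(M\times N)$.
\end{lem}

\begin{proof}
The boxes $U_{a(i)}\times V_{b(i)}$ are disjoint since $(a,b)$ is injective, so the rule defines a functor over $\fin$. It is injective on objects: $U$ lists the distinct projections of the boxes to $M$ in order of first appearance, and similarly for $V$.

Suppose that $U_{a(i)}\times V_{b(i)}\subset U'_{a'f(i)}\times V'_{b'f(i)}$ for all $i$. As $a$ is onto and the patches of $U'$ are disjoint, there is a unique morphism $g\co U\to U'$, and it satisfies $ga=a'f$. The same holds for $V$ and $V'$. Hence the functor is fully faithful.

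Finally, given a configuration in $M\times N$, choose small disjoint patches about its distinct $M$-coordinates, and likewise about its distinct $N$-coordinates. This gives arbitrarily small grids about the configuration.
\end{proof}

\section{Good covers}\label{sec-covers}

Homotopy colimits of simplicial spaces are formed degreewise. We write $\rmap$ for the derived space of maps over $N\fin$, with respect to degreewise weak equivalences.

\begin{defn}\label{defn-box} \cite{BW1}, \cite{BW2}.
A simplicial space $C$ over $N\fin$ is \emph{conservative} if $\theta^*\co C_\sigma\to C_{\theta^*\sigma}$ is a weak equivalence for all $\sigma$ and all surjections $\theta$ in $\Delta$. It is \emph{local} if in addition it is a fiberwise complete Segal space. Fiberwise completeness means that the target map from the space of homotopy invertible morphisms of $C$ to $C_0$ is the homotopy pullback of the corresponding map for $N\fin$.

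The \emph{box product} $X\boxtimes Y$ is the universal local object under $X\boxtimes^\pre Y$. That is, it is local, and for all local $C$ restriction is a weak equivalence
\[ \rmap(X\boxtimes Y,C)\lra\rmap(X\boxtimes^\pre Y,C). \]
The \emph{conservatization} $\Lambda X$ is the universal conservative object under $X$, in the same sense.
\end{defn}

In \cite{BW2}, an object with the universal property of $X\boxtimes Y$ is built by alternating $\Lambda$ with fiberwise complete Segalization infinitely often. Only the universal properties matter here.

\begin{expl}\label{expl-local}
The configuration category $\config(L)$ is local \cite[\S3]{BW1}. Indeed, a path of configurations can be appended to a morphism, so the target map is a fibration. This gives the Segal condition. A morphism over a bijection has no collisions, so it is just a path of configurations. Hence the homotopy invertible morphisms are exactly those over bijections, and the other two conditions follow.
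\end{expl}

Call a map $X\to Y$ over $N\fin$ a \emph{$\Lambda$-equivalence} if $\rmap(Y,C)\to\rmap(X,C)$ is a weak equivalence for all conservative $C$. These maps include the degreewise weak equivalences, have the two-out-of-three property, and are closed under homotopy colimits. By the Yoneda lemma they include all surjections $\Delta[q]\to\Delta[r]$ over $N\fin$.

\begin{thm}\label{thm-mu}
The map $\mu\co W\to Z$ of example~\ref{expl-mu} is a $\Lambda$-equivalence.
\end{thm}

Since $Z$ is local, this shows that $Z$ has the universal property of $\config(M)\boxtimes\config(N)$, which is theorem~\ref{thm:main}. It also gives the sharper statement of \cite[\S2]{BW2} that $\Lambda W\simeq Z$. The proof is in section~\ref{sec-patches}. It relies on a criterion which we establish now.

\begin{lem}\label{lem-prism}
A map of simplicial sets over $N\fin$ which is a simplicial homotopy equivalence over $N\fin$ is a $\Lambda$-equivalence.
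\end{lem}

\begin{proof}
It suffices to show that the projection $A\times\Delta[1]\to A$ is a $\Lambda$-equivalence for every simplicial set $A$ over $N\fin$, since then $\rmap(-,C)$ takes homotopic maps to homotopic maps for conservative $C$. As $A$ is the homotopy colimit of its simplices, we may take $A=\Delta[r]$. The prism $\Delta[r]\times\Delta[1]$ is the homotopy colimit of the usual zigzag
\[ \Delta[r+1]\leftarrow\Delta[r]\to\Delta[r+1]\leftarrow\dots\to\Delta[r+1], \]
and each term projects \emph{onto} $\Delta[r]$. So the projection is a homotopy colimit of $\Lambda$-equivalences.
\end{proof}

Let $\pi\co\sP\to\sB$ be a functor of small categories. For a simplex $\sigma$ of $N\sB$, let $\sP(\sigma)$ be the category whose objects are the simplices $\alpha$ of $N\sP$ over $\sigma$, and whose morphisms are the natural transformations lying over identity morphisms of $\sB$.

\begin{defn}\label{defn-good}
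Let $X$ be a simplicial space over $N\sB$. A \emph{good cover} of $X$ indexed by $\sP\to\sB$ is a family of subspaces $E(\alpha)\subset X_{\pi\alpha}$, one for each simplex $\alpha$ of $N\sP$, with these properties:
\begin{itemize}
\item[(i)] $\theta^*E(\alpha)\subset E(\theta^*\alpha)$ for all simplicial operators $\theta^*$, and $E(\alpha)\subset E(\beta)$ whenever there is a morphism $\alpha\to\beta$ in some $\sP(\sigma)$;
\item[(ii)] each $E(\alpha)$ is weakly contractible;
\item[(iii)] each map $\hocolim_{\alpha\in\sP(\sigma)}E(\alpha)\to X_\sigma$ is a weak equivalence.
\end{itemize}
We write $E$ for the simplicial space with $E_r=\coprod_{\alpha\in(N\sP)_r}E(\alpha)$.
\end{defn}

\begin{prop}\label{prop-formal}
For any good cover and any functor $\sB\to\fin$, the map $E\to X$ is a $\Lambda$-equivalence.
\end{prop}

\begin{proof}
Let $\sP^q$ be the category of strings $c_0\to\dots\to c_q$ in $\sP$ which lie over identity morphisms of $\sB$, with all natural transformations as morphisms. It is a category over $\sB$. The inclusion of the constant strings $\sP\to\sP^q$ has a retraction, evaluation at $c_0$. The natural transformation $(c_0,\dots,c_0)\to(c_0,\dots,c_q)$ lies over identities. So $N\sP\to N\sP^q$ is a $\Lambda$-equivalence by lemma~\ref{lem-prism}.

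A simplex of $N\sP^q$ over $\sigma$ is the same as a string $\alpha_0\to\dots\to\alpha_q$ in $\sP(\sigma)$. Using (i), define simplicial spaces $E^q$ over $N\sB$ by
\[ (E^q)_\sigma=\coprod_{\alpha_0\to\dots\to\alpha_q\text{ in }\sP(\sigma)}E(\alpha_0). \]
They form a simplicial object in the variable $q$, augmented to $X$, and $E^0=E$. By (ii), each projection $E^q\to N\sP^q$ is a degreewise weak equivalence. Therefore the degeneracies $E\to E^q$ are $\Lambda$-equivalences, and so is the first map in
\[ E\lra\hocolim_{[q]\in\Delta^{\mathrm{op}}}E^q\lra X. \]
Over $\sigma$, the middle term is the Bousfield--Kan formula for the homotopy colimit in (iii). So the second map is a degreewise weak equivalence.
\end{proof}

\section{Covering by patches}\label{sec-patches}

We need three lemmas. The first is the Seifert--van Kampen theorem.

\begin{lem}\label{lem-svk}
Let $g\co Q\to Q'$ be a continuous map and let $I$ be a basis for the topology of $Q'$, ordered by inclusion. Then $\hocolim_{O\in I}g^{-1}(O)\to Q$ is a weak equivalence.
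\end{lem}

\begin{proof}
By \cite[Theorem A.3.1]{Lurie} (compare \cite{DI}), the map $\hocolim_iQ_i\to Q$ is a weak equivalence for any order-preserving family of open sets $Q_i\subset Q$ such that, for each $q\in Q$, the poset $\{i\mid q\in Q_i\}$ has a weakly contractible nerve. In our case these posets are nonempty and directed downwards.
\end{proof}

The second is the known locality property of configuration categories \cite[\S3]{BW1}, which the original proof uses as well. For completeness we prove it directly in section~\ref{sec-locality}.

\begin{lem}\label{lem-locality}
Let $O\subset L$ be open. The inclusion of $\config(O)_\sigma$ into the part of $\config(L)_\sigma$ where the last configuration lies in $O$ is a weak equivalence.
\end{lem}

The third is an Alexander trick. For open $Q\subset L^k$ put $Q^\circ=Q\cap\emb(\uli k,L)$. For a multipatch $V=(V_1,\dots,V_\ell)$ and a map $f\co\uli k\to\uli\ell$ put $V^f=\prod_iV_{f(i)}\subset L^k$. Note that spaces of Moore paths deformation retract to their subspaces of paths of duration $1$, with no change of endpoints or images: prolong the short paths and rescale the long ones.

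\begin{lem}\label{lem-alex}
Let $F$ be the space of morphisms $x\to y$ in $\config(\bigcup V)$ which lie over $f$ and have $y\in\prod V$. Then the source map $F\to(V^f)^\circ$, and every pullback of it, is a homotopy equivalence.
\end{lem}

\begin{proof}
We deform $F$ into a section, keeping $x$ fixed. We may assume that the paths $\gamma$ have duration $1$. Identify each $V_j$ with $\RR^d$. First deform $(\gamma,y)$ through the pairs
\[ \big(t\mapsto(1-st)\gamma(t),\ (1-s)y\big),\qquad 0\le s\le1, \]
and then through the pairs
\[ \big(t\mapsto(1-t)\gamma((1-s)t),\ 0\big),\qquad 0\le s\le1. \]
All these paths are sticky and start at $x$. The end result $(t\mapsto(1-t)x,\,0)$ depends only on $x$.
\end{proof}

For a simplex $\alpha=(U^0\to\dots\to U^r)$ of $N\sD(L)$ over $\sigma$, define $E(\alpha)\subset\config(L)_\sigma$ to consist of the strings $x^0\to\dots\to x^r$ such that, for each $j$, we have $x^j\in\prod U^j$ and the path $x^{j-1}\to x^j$ (if $j>0$) runs in $\bigcup U^j$.

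\begin{prop}\label{prop-basis}
For any basis $\sP\subset\sD(L)$, the spaces $E(\alpha)$ with $\alpha$ in $N\sP$ form a good cover of $\config(L)$ indexed by $\sP\to\fin$.
\end{prop}

\begin{proof}
Property (i) is clear. We prove (ii) and (iii) by induction on the degree $r$ of $\sigma=(\uli k_0\to\dots\to\uli k_r)$, for all $L$ and $\sP$ at once. For $r=0$ we have $E(U)=\prod U$, which is contractible, and (iii) is lemma~\ref{lem-svk}.

Let $r>0$. Let $f$ be the last arrow of $\sigma$, and let a prime denote omission of the last vertex. The forgetful map $E(\alpha)\to E(\alpha')$ is a pullback of the map in lemma~\ref{lem-alex}, with $V=U^r$. So it is a homotopy equivalence, which proves (ii).

For $V\in\sP(\uli k_r)$, let $A(V)\subset\config(L)_\sigma$ be the open subset where $x^r\in\prod V$, and let $I(V)\subset\sP(\sigma)$ be the poset of simplices with last vertex $V$. Enlarging the last vertex makes $V\mapsto I(V)$ a functor, whose Grothendieck construction is $\sP(\sigma)$. By the Fubini theorem for homotopy colimits \cite[\S26]{CS}, the map in (iii) is therefore equivalent to the composition
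\[ \hocolim_V\ \hocolim_{\alpha\in I(V)}E(\alpha)\lra\hocolim_VA(V)\lra\config(L)_\sigma. \]
The second arrow is a weak equivalence by lemma~\ref{lem-svk}. To deal with the first, fix $V$, put $O=\bigcup V$, and consider the commutative diagram
\[
\begin{CD}
\hocolim_{\alpha\in I(V)}E(\alpha) @>>> A(V)\cap\config(O)_\sigma @>>> A(V)\\
@VVV @VVV\\
\hocolim_{\alpha\in I(V)}E(\alpha') @>>> R
\end{CD}
\]
where $R\subset\config(O)_{\sigma'}$ is the open and closed subset given by $x^{r-1}\in V^f$. The vertical maps are weak equivalences by lemma~\ref{lem-alex}. The upper right map is one by lemma~\ref{lem-locality}, restricted to the components where $x^r\in\prod V$.

Now $\sP\cap\sD(O)$ is a basis for $O$, so (iii) holds for this basis and $\sigma'$ by induction. The lower map is the part of that weak equivalence which lies over $R$. Indeed, patches are connected, so a simplex $\beta$ of this basis over $\sigma'$ either has the form $\alpha'$ with $\alpha\in I(V)$, in which case $E(\beta)\subset R$, or else has $E(\beta)\cap R=\emptyset$. Hence the composition in the top row is a weak equivalence, as required.
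\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-mu}]
We exhibit two good covers with the same indexing category $\sG$. By lemma~\ref{lem-grids} and proposition~\ref{prop-basis}, there is a good cover $E_Z$ of $Z$ indexed by $\sG\to\fin$.

Next, a simplex $\alpha$ of $N\sG$ has components $\alpha_1$ in $N\sD(M)$ and $\alpha_2$ in $N\sD(N)$. For $\tau$ in $N\boxfin$ this gives
\[ \sG(\tau)=\sD(M)(p_1\tau)\times\sD(N)(p_2\tau). \]
Apply proposition~\ref{prop-basis} to $\sD(M)$ and $\sD(N)$. Since a homotopy colimit of products over a product category is the product of the homotopy colimits, the spaces $E(\alpha_1)\times E(\alpha_2)$ form a good cover of $\config(M)\boxtimes^\pre\config(N)$ indexed by $\sG\to\boxfin$. The deformation retraction of example~\ref{expl-mu} preserves these spaces. So their intersections $E_W(\alpha)$ with $W$ form a good cover of $W$.

A particle whose two coordinates stay in given patches stays in the product of these patches. Thus $\mu$ takes $E_W(\alpha)$ into $E_Z(\alpha)$, and we have a commutative square over $N\fin$
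\[
\begin{CD}
E_W @>>> W\\
@VVV @VV{\mu}V\\
E_Z @>>> Z.
\end{CD}
\]
The horizontal maps are $\Lambda$-equivalences by proposition~\ref{prop-formal}. The left-hand map is a degreewise weak equivalence, being a disjoint union of maps between weakly contractible spaces. Therefore $\mu$ is a $\Lambda$-equivalence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:mainorb}]
The map $\mu$ is $G$-equivariant. The induced map $W_{hG}\to Z_{hG}$ over $BG$ is a homotopy colimit of $\Lambda$-equivalences, hence a $\Lambda$-equivalence. Taking homotopy orbits in the two factors of each product separately gives
\[ W_{hG}\simeq\config(M)_{h\TOP(M)}\boxtimes^\pre\config(N)_{h\TOP(N)}. \]
Moreover $Z_{hG}$ is local. This is because homotopy orbits preserve weak equivalences and homotopy cartesian squares, and because the homotopy invertible morphisms of $Z_{hG}$, like those of $Z$, are exactly the morphisms over bijections. So $Z_{hG}$ has the universal property of the box product. As $BG\times N\fin$ is also local, the reference map to it extends essentially uniquely over the box product, and the equivalence respects it.
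\end{proof}

\section{Locality}\label{sec-locality}

It remains to prove lemma~\ref{lem-locality}. For open $Q\subset L^k$, let $T(Q)=T_L(Q)$ be the space of sticky paths $[0,1]\to L^k$ which start at any configuration in $L$ and end in $Q$.

\begin{lem}\label{lem-free}
The inclusion of the constant paths $Q^\circ\to T(Q)$ is a weak equivalence.
\end{lem}

\begin{proof}
We prove this for all $Q$ whose points have at least $\ell$ distinct entries, by downward induction on $\ell$. If $\ell=k$, then $T(Q)$ is the space of all paths in $\emb(\uli k,L)$ ending in $Q$, and the claim is clear.

Let $\ell<k$. The subsets of $Q$ of the form $V^f$ with $f$ surjective are a basis for its topology. By lemma~\ref{lem-svk}, applied to $Q^\circ\to Q$ and to the endpoint map $T(Q)\to Q$, we may assume $Q=V^f$. By induction we may assume that $V$ has exactly $\ell$ patches. Let $D=\{yf\mid y\in\prod V\}$, a closed subset of $Q$. The lemma holds for $Q\smin D$ by induction, and $(Q\smin D)^\circ=Q^\circ$. So we have to show that $T(Q\smin D)\to T(Q)$ is a weak equivalence. Let $K$ be a disk and let $u\mapsto\gamma_u$ be a map of pairs
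\[ (K,\partial K)\lra\big(T(Q),T(Q\smin D)\big). \]
We deform it, as a map of pairs, into $T(Q\smin D)$.

\emph{Step 1: stopping $\ell$ particles.} Mark one particle in each fiber of $f$. The marked particles end in different patches, so they never meet. They trace out configurations $c_u(t)\in\emb(\uli\ell,L)$. Let $y$ be one of these. The orbit map $\TOP(L)\to\emb(\uli\ell,L)$, $g\mapsto gy$, is a Serre fibration, since it has local sections: in disjoint charts centered at the points of a configuration, use the homeomorphisms $w\mapsto w+\max(1-|w|,0)\,v$ for $|v|<1$. So we can write $c_u(t)=g_u(t)y$ for a continuous family of homeomorphisms $g_u(t)$. Replace $\gamma_u$ by
\[ t\mapsto g_u(1)\,g_u(\max(s,t))^{-1}\,\gamma_u(t) \]
and let $s$ decrease from $1$ to $0$. This changes neither the endpoint $\gamma_u(1)$ nor the pattern of collisions. At the end, the marked particles are stationary.

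\emph{Step 2: cutting the paths short.} Call $t\in[0,1]$ \emph{admissible} for $u$ if $\gamma_u([t,1])\subset Q$ and $\gamma_u(t)\notin D$. For fixed $t$ this is an open condition on $u$. For fixed $u$ the admissible times form an interval, by stickiness. This interval is nonempty. Indeed, if $\gamma_u(1)\notin D$ it contains $1$. Otherwise let $t_0$ be the first time at which every particle has joined the marked particle of its fiber. Then $t_0>0$, and $\gamma_u$ is constant on $[t_0,1]$ by step~1. So all times slightly before $t_0$ are admissible.

A partition of unity now gives a continuous choice of admissible time $t(u)$. Replace $\gamma_u$ by $t\mapsto\gamma_u(\lambda t)$ and let $\lambda$ decrease from $1$ to $t(u)$. This homotopy runs in $T(Q)$ and ends in $T(Q\smin D)$. For $u\in\partial K$ it runs in $T(Q\smin D)$, since then all of $[t(u),1]$ is admissible.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem-locality}]
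We use induction on the degree of $\sigma$, the case of degree $0$ being trivial. Forgetting the first configuration and the first path maps both spaces by fibrations to their analogues in one degree less (example~\ref{expl-local}). So it suffices to compare the fibers. Given $y\in\emb(\uli\ell,O)$ and $f\co\uli k\to\uli\ell$, let $S_L$ be the space of sticky paths in $L^k$ from a configuration to $yf$, which we may take to have duration $1$. We must show that $S_O\to S_L$ is a weak equivalence.

Choose a multipatch $V$ in $O$ and charts $V_j\cong\RR^d$ centered at the points $y_j$. The inclusion $S_L\to T_L(V^f)$ is a homotopy equivalence. A homotopy inverse appends to each path the radial segment from its endpoint to $yf$, which is sticky. The same holds with $O$ in place of $L$. Finally $T_O(V^f)\to T_L(V^f)$ is a weak equivalence, because lemma~\ref{lem-free} identifies both sides with $(V^f)^\circ$.
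\end{proof}

\section{Relations with disks and operads}\label{sec-relations}

The homotopy colimit in the proof of proposition~\ref{prop-formal} is a fiberwise form of Rezk's classification diagram \cite{Rezk}. Resolving it by the categories $\sP^q$ is also the idea of the proof of Mazel-Gee's theorem by Arakawa and Cnossen \cite{AC}; see \cite{ACP} for an operadic version.

Proposition~\ref{prop-basis} is a relative of the localization theorems of Lurie and Ayala--Francis cited in the introduction. Versions of those for smaller families of disks appear in \cite{KSW} and \cite[Appendix A]{Arakawa}. Sticky paths confined to patches, and the Alexander trick for them, already occur in the comparison of models in \cite[\S3.2]{BW1}. There locality is derived from a theorem of Miller on homotopically stratified spaces \cite[Theorem 4.9]{Miller}, which section~\ref{sec-locality} avoids.

Theorem~\ref{thm:main} has operadic counterparts: the additivity theorem of Dunn \cite{Dunn}, and the results on product manifolds in \cite[\S5.4.5]{Lurie}, \cite{DHK} and \cite{CSv}. Products of disks are a familiar tool in that setting. But two disjoint boxes need not form a grid, so grids are not all the operations of an operad of boxes. For configuration categories this does no harm, because proposition~\ref{prop-basis} asks for no closure under disjoint unions. This is why grids can serve on both sides of theorem~\ref{thm:main}, and why no additivity theorem is needed.

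\end{document}
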